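# Which Bianchi spaces with nonlinear electrodynamics are singularity-free?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all spatially homogeneous universes with a Born–Infeld field that extend to analytic, causally geodesically complete spacetimes. Every Bianchi type and the Kantowski–Sachs class are covered, and we assume no diagonality, field alignment or additional symmetry. The only non-flat examples are the Bertotti–Robinson universe and the locally rotationally symmetric universes of types II and VIII. No universe of type IX has a complete extension, even of class $C^2$. The main step is a rigidity theorem: bounded curvature at a finite end forces flatness or local rotational symmetry. The results also hold for Maxwell theory and for a class of nonlinear theories defined by energy conditions.

## I. Introduction

The singularity theorems [1] show that a homogeneous cosmological region must usually end after a finite proper time. They do not say whether the end is a true singularity or a horizon beyond which all observers can continue. Deciding this requires control of the curvature at the end and of the geodesics of possible extensions.

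García-Salcedo and Bretón [2] studied the question for an explicit family of Einstein–Born–Infeld solutions with four Killing vectors. They concluded that types VIII and IX are complete (the latter if one coordinate is not made periodic), that type II generically is not, and that all their types are complete in the Maxwell limit. We answer the question for all homogeneous solutions, and correct several of these conclusions.

A *Bianchi cosmology* is a solution on $M=I\times G$, where $G$ is a simply connected three-dimensional Lie group, $g=-dt^2+h(t)$, the metric and field are left-invariant, and the interval $I$ is maximal. A *Kantowski–Sachs cosmology* is defined likewise, with slices $\mathbb R\times S^2$ and symmetry $\mathbb R\times SO(3)$. The cosmological constant is zero.

A cosmology is of *Taub type* if

$$g=-dt^2+\lambda(t)^2\omega^2+\Sigma(t)\,g_S,\qquad d\omega=2l\,\mathrm{vol}_S ,\tag{1}$$

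and the fields point along the fibres. Here $(S,g_S)$ is the complete simply connected surface of curvature $\epsilon\in\{1,0,-1\}$, and $\omega$ is a connection form on a principal $\mathbb R$- or circle bundle over $S$. This is the locally rotationally symmetric ansatz of [2]. It includes all Kantowski–Sachs cosmologies.

A cosmology is *singularity-free* if it is an open subset of an analytic, causally geodesically complete spacetime. We impose no symmetry or field equation on the extension. All manifolds are Hausdorff.

**Theorem 1.** *Let the electrodynamics be Born–Infeld, Maxwell, or any theory satisfying conditions (i)–(iii) of Sec. II. A Bianchi or Kantowski–Sachs cosmology is singularity-free if and only if it is*

- *(a) flat, or*
- *(b) a Bertotti–Robinson region of $AdS_2\times S^2$, or*
- *(c) of Taub type with $l\neq0$ and $\epsilon\in\{0,-1\}$, that is, of type II or VIII.*

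*In these cases there is an extension that solves the field equations everywhere and in which all geodesics are complete.*

**Theorem 2.** *For the same theories, let a Bianchi cosmology be neither flat nor of Taub type. Then $I$ has a finite endpoint. At every finite endpoint the Riemann tensor is unbounded in a frame parallel along the geodesics normal to the slices. In particular, no $C^2$ extension is timelike geodesically complete.*

Siklos [3] found the complete vacuum NUT spaces of types II and VIII. Horizons and non-scalar singularities of homogeneous models were studied in [4, 5]. Curvature blow-up or inextendibility theorems are known for vacuum, fluids and collisionless matter in various Bianchi classes [6–10]; see the review [11]. In vacuum our theorems overlap with this literature. With an electromagnetic field, the results we know concern particular types, for example [12, 13]. We know of no classification covering all types and non-diagonal metrics, even for Maxwell theory. The local solutions of the form (1) are known [14].

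Section II specifies the electrodynamics and Sec. III gives the field equations. Theorem 2 is proved in Sec. IV and Theorem 1 in Sec. V. Section VI treats the Born–Infeld family and its linear limit, and Sec. VII concludes.

## II. Born–Infeld and related electrodynamics

The field equations are $G_{\mu\nu}=T_{\mu\nu}$, $dF=0$ and $d{*P}=0$. An observer splits $F$ into $(E,B)$ and $P$ into $(D,H)$. In Hamiltonian form [15], a Lorentz-invariant theory is specified by its energy density $\rho(D,B)$, with $E=\partial_D\rho$ and $H=\partial_B\rho$. The energy flux and the stresses are

$$j=D\times B=E\times H,\qquad T_{ik}=p\,\delta_{ik}-E_iD_k-H_iB_k,\qquad p:=E\cdot D+H\cdot B-\rho .\tag{2}$$

Einstein's equations give $R_{00}=p$. We assume:

(i) $\rho$ is real analytic on $\mathbb R^6$, $\rho(0)=0$, and $\rho\to\infty$ as $|(D,B)|\to\infty$.

(ii) The dominant energy condition holds, and $p>0$ for every nonzero field.

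(iii) For each unit vector $e$, let $y=(D_\perp,B_\perp)$ be the part of the field orthogonal to $e$. Then

$$\rho+T(e,e)=y\cdot\partial_y\rho\ \ge\ c\,|y|^2,\tag{3}$$

with $c>0$ uniform on bounded sets of fields.

The equality in (3) follows from (2). A rotation by $\pi$ about $e$ shows that $\rho$ is even in $y$. Hence, on bounded sets, $E_\perp,H_\perp=O(|y|)$ and $\rho=O(|D|^2+|B|^2)$. By (ii), $\rho$ vanishes only at zero field.

For Born–Infeld theory,

$$\rho=\sqrt{b^4+b^2(|D|^2+|B|^2)+|j|^2}-b^2 .$$

Since $j\cdot e$ is quadratic in $y$ and $j_\perp$ is linear in $y$, differentiation gives

$$p=\frac{|j|^2+b^2\rho}{\rho+b^2},\qquad y\cdot\partial_y\rho=\frac{b^2|y|^2+2(j\cdot e)^2+|j_\perp|^2}{\rho+b^2}.\tag{4}$$

A non-null field has a frame with $j=0$. There $T_{\mu\nu}=\mathrm{diag}(\rho,-\rho,p,p)$ with $0\le p\le\rho$, so the dominant energy condition holds. It holds for null fields by continuity. Thus Born–Infeld theory satisfies (i)–(iii), and so does Maxwell theory, $\rho=\frac12(|D|^2+|B|^2)$.

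In particular, the strong energy condition holds, contrary to [2]. Russo and Townsend [16] showed more generally that it follows from causality.

## III. Spatially homogeneous spacetimes with an electromagnetic field

### A. General Bianchi equations

We use the orthonormal frame method [17]. Let $e_0=\partial_t$, and let $e_i$ be a left-invariant orthonormal frame parallel along $e_0$. Then

$$[e_0,e_i]=-K_{ik}e_k,\qquad [e_i,e_k]=\varepsilon_{ikq}n_{qs}e_s+a_ie_k-a_ke_i ,$$

with $K$ and $n$ symmetric. Put $\theta=\mathrm{tr}\,K$ and $T=(T_{ik})$. An invariant vector has $\mathrm{curl}\,X=-nX-a\times X$ and $\mathrm{div}\,X=-2a\cdot X$. The evolution equations are

$$\dot K=-\theta K-\mathrm{Ric}+T-\tfrac12(\mathrm{tr}\,T-\rho)\mathbb 1,\qquad \dot n=Kn+nK-\theta n,\qquad \dot a=-Ka,\tag{5}$$

$$\dot D=(K-\theta)D-nH-a\times H,\qquad \dot B=(K-\theta)B+nE+a\times E .\tag{6}$$

The Ricci tensor and scalar curvature of the slices are

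$$\mathrm{Ric}=2n^2-(\mathrm{tr}\,n)n+[a_\times,n]-\big(|n|^2-\tfrac12(\mathrm{tr}\,n)^2+2|a|^2\big)\mathbb 1,\tag{7}$$

$$R=-|n|^2+\tfrac12(\mathrm{tr}\,n)^2-6|a|^2,\tag{8}$$

where $a_\times X=a\times X$. The constraints are $na=0$, $a\cdot D=a\cdot B=0$, and

$$R+\theta^2-|K|^2=2\rho,\qquad 3(Ka)_i-\theta a_i-\varepsilon_{ikq}(Kn)_{kq}=j_i .\tag{9}$$

Equations (2) and (6) imply

$$\dot\rho=-\theta\rho-K_{ik}T_{ik}+2a\cdot j .\tag{10}$$

The system (5)–(6) is an analytic ordinary differential equation. Its solutions are analytic, so any analytic relation that holds on a subinterval holds throughout. This includes the constraints.

Let $A(t)$ send a time-independent left-invariant vector field to its frame components. If $\hat n,\hat a$ are the structure constants in a fixed basis, then

$$\dot A=KA,\qquad \ddot A=-\mathcal RA,\qquad n=\frac{A\hat nA^T}{\det A},\qquad a=A^{-T}\hat a,\tag{11}$$

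where $\mathcal R_{ik}=R_{i0k0}$ is the tidal tensor.

### B. The Taub-type cases

The table lists the spaces (1) and what Theorem 1 says about them.

| | $\epsilon=1$ | $\epsilon=0$ | $\epsilon=-1$ |
|---|---|---|---|
| $l\ne0$ | IX: never singularity-free | II: always | VIII: always |
| $l=0$ | Kantowski–Sachs: only Bertotti–Robinson | I: only if flat | III: only if flat |

The slices labelled I and VIII also carry groups of types VII$_0$ and III, respectively. The fibres are circles in type IX and lines otherwise.

Put $k=\dot\lambda/\lambda$, $\chi=\dot\Sigma/2\Sigma$ and $N=-2l\lambda/\Sigma$. The slices have Ricci eigenvalue $N^2/2$ along the fibre and $\epsilon/\Sigma-N^2/2$ across it. Einstein's equations become

$$\dot k+\theta k+\frac{N^2}2=-p,\qquad \dot\chi+\theta\chi+\frac\epsilon\Sigma-\frac{N^2}2=\rho,\qquad 2k\chi+\chi^2+\frac\epsilon\Sigma-\frac{N^2}4=\rho,\tag{12}$$

and $0\le p\le\rho$ by (ii). With $dr=\lambda\,dt$ and $f=-\lambda^2$,

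$$g=\frac{dr^2}{f}-f\omega^2+\Sigma\,g_S .\tag{13}$$

A prime will denote $d/dr$. The difference of the last two equations in (12) is $(\sqrt\Sigma)''=l^2\Sigma^{-3/2}$. After shifting $r$ and rescaling $\omega$, either $\Sigma=r^2+l^2$, or $l=0$ and $\Sigma$ is constant.

In the first case put $\Delta=\Sigma f$. Equations (6) and (12) give

$$(\Sigma D)'=2lH,\qquad(\Sigma B)'=-2lE,\qquad(\Sigma\rho)'=-2rp,\tag{14}$$

$$r\Delta'-\Delta=\epsilon\Sigma-\Sigma^2\rho,\qquad \Delta''=2\epsilon-2\Sigma(\rho-p).\tag{15}$$

**Lemma 1.** *If $l\ne0$, the solution of (14)–(15) extends analytically to all $r\in\mathbb R$, and $f$ is bounded. If also $\epsilon\le0$, then $f$ has one or two zeros, and they are simple.*

*Proof.* We have $|(\Sigma\rho)'|\le2|r|\rho\le\Sigma\rho/|l|$. So $\rho$, and by (i) the fields, stay bounded on bounded intervals, and the solution is global. Since $p\ge0$, $\Sigma\rho$ is largest at $r=0$. Hence $\Delta''$ is bounded, and so is $f=\Delta/\Sigma$.

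For $\epsilon\le0$ the function $\Delta$ is concave, and it is negative in the cosmological region. Moreover $\Delta(0)=l^2(l^2\rho(0)-\epsilon)$. If $\Delta(0)>0$, concavity gives the claim. Otherwise $\epsilon=0$ and $\rho\equiv0$, so $\Delta$ is a nonzero multiple of $r$. ∎

## IV. Singularity structure of a general Bianchi space

### A. The end of the homogeneous region

Raychaudhuri's equation reads $\dot\theta=-|K|^2-p\le-\theta^2/3$. If $I=\mathbb R$, it forces $\theta\equiv0$, and then $K=0$ and $p=0$. The field vanishes by (ii), $\mathrm{Ric}=0$ by (5), and the spacetime is flat. So every non-flat Bianchi cosmology has a finite endpoint.

Reversing all four frame vectors if necessary, let the endpoint be $t=0$, with $t>0$ on $I$. **For the rest of this section, assume that the frame components of the Riemann tensor are bounded as $t\to0$.** Then $\rho$ is bounded, and so are $D,B,E,H$. We show that the cosmology is flat or of Taub type, which proves Theorem 2.

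We repeatedly use the following fact. If $Q\ge0$ is bounded near $t=0$ and

$$t\dot Q\le(-c+Ct)\,Q,\qquad c>0,\tag{16}$$

then $Q=0$ near $t=0$. Indeed, $t^ce^{-Ct}Q$ is nonnegative and nonincreasing, and it tends to zero as $t\to0$.

**Lemma 2.** *There is $m\in\{1,2,3\}$ such that, after a constant rotation of the frame and a choice of Lie algebra basis,*

$$A=\Gamma Z,\qquad \Gamma=\mathbb 1+O(t),\qquad K=\frac{\Pi}{t}+O(1),\qquad a=\frac{\Pi\hat a}{t}+O(1).\tag{17}$$

*Here $\Pi$ is the projection onto $e_1,\dots,e_m$ and $Z=t\Pi+(\mathbb 1-\Pi)$. Moreover, $\beta:=|\Pi\hat a|$ satisfies $6\beta^2\le m(m-1)$.*

*Proof.* Since $\mathcal R$ is bounded, $A$ and $\dot A$ have limits $A_0$ and $A_1$ at $t=0$. Let $m=\dim\ker A_0$. If $m=0$, all variables of (5)–(6) stay bounded and the solution continues through $t=0$. This contradicts the maximality of $I$.

By uniqueness for $\ddot A=-\mathcal RA$, the map $A_1$ is injective on $\ker A_0$. The matrix $A^T\dot A=A^TKA$ is symmetric, so $A_0^TA_1$ is symmetric. Hence $A_1$ maps $\ker A_0$ onto $(\mathrm{im}\,A_0)^\perp$. Choose the frame and a basis $X_i$ so that

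$$A_0X_i=0,\quad A_1X_i=e_i\quad(i\le m),\qquad A_0X_i=e_i\quad(i>m).$$

For $i\le m$ we then have $AX_i=te_i+O(t^3)$ and $\dot AX_i=e_i+O(t^2)$. Thus $\Gamma=AZ^{-1}$ satisfies $\Gamma=\mathbb 1+O(t)$ and $\dot\Gamma=O(1)$. The formulas for $K$ and $a$ follow from (11).

The first constraint in (9) now gives

$$R=-m(m-1)/t^2+O(1/t).\tag{18}$$

If $a\neq0$, then $na=0$ makes $n$ singular, so $|n|^2\ge\frac12(\mathrm{tr}\,n)^2$. By (8), $R\le-6|a|^2$, which proves the bound on $\beta$. ∎

### B. Two or three collapsing directions

Let $m\ge2$, and rotate the frame within the range of $\Pi$ so that $\Pi\hat a=\beta e_1$. The null energy condition gives $2|j_1|\le\rho+T_{11}$. By (10) and (17),

$$t\dot\rho\le-(1-\beta)(\rho+T_{11})-\sum_{i=2}^m(\rho+T_{ii})+Ct\rho .$$

We have $\beta\le1/\sqrt3$ for $m=2$ and $\beta\le1$ for $m=3$. In both cases all coefficients of the terms $-(\rho+T_{ii})$ are nonnegative, and at least two are positive. By (3), the sum of two such quantities $\rho+T_{ii}$ is at least $c(|D|^2+|B|^2)\ge c'\rho$. So $\rho$ obeys (16), and the field vanishes.

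In vacuum the Bel–Robinson tensor $\mathcal B$ is totally symmetric, trace-free and divergence-free. Its orthonormal components satisfy $|\mathcal B_{\alpha\beta\gamma\delta}|\le\mathcal W:=\mathcal B_{0000}$, and $\mathcal W=0$ only where the Weyl tensor vanishes [18]. Taking the divergence of $\mathcal B_{\mu000}$ gives

$$\dot{\mathcal W}=-\theta\mathcal W-3K_{ik}\mathcal B_{ik00}-2a_i\mathcal B_{i000}.$$

Since $\sum_{i\le3}\mathcal B_{ii00}=\mathcal W$ and $\mathcal B_{3300}\le\mathcal W$, we have $\sum_{i\le m}\mathcal B_{ii00}\ge0$. Therefore

$$t\dot{\mathcal W}\le-(m-2\beta)\mathcal W+Ct\mathcal W,\qquad m-2\beta>0 .$$

By (16), $\mathcal W=0$, and the spacetime is flat.

### C. One collapsing direction

Let $m=1$. Split $\mathbb R^3=\mathbb Re_1\oplus\mathbb R^2$, let $J$ be the rotation $e_1\times$ on $\mathbb R^2$, and write

$$K=\begin{pmatrix}k&\eta^T\\ \eta&\chi\mathbb 1+\sigma\end{pmatrix},\qquad n=\begin{pmatrix}N&v^T\\ v&\nu\mathbb 1+\mu\end{pmatrix},\qquad a_\times=\begin{pmatrix}0&(J\alpha)^T\\ -J\alpha&a_1J\end{pmatrix}.$$

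Here $a=(a_1,\alpha)$, and $\sigma,\mu$ are symmetric and trace-free. Put

$$z=(D_1,B_1),\qquad y=(D_\perp,B_\perp),\qquad w=v-J\alpha,\qquad Y=(\eta,\sigma,\mu,a_1,y).$$

We shall prove that $Y$ and $w$ vanish. Below, $O(Y)$ denotes a term bounded by $C|Y|$ uniformly for small $t$.

*Bounds.* Lemma 2 gives $\beta=0$, so $a$ is bounded. By (11) and (17), $n=\hat n_\perp/t+O(1)$, where $\hat n_\perp$ is the lower $2\times2$ block of $\hat n$. If $\hat\mu$ is the trace-free part of this block, (8) gives $R=-|\hat\mu|^2/t^2+O(1/t)$. Comparison with (18) shows that $\hat\mu=0$. Thus

$$k-1/t,\ \chi,\ N,\ v,\ \alpha,\ z,\ Y\ \text{ are bounded},\qquad \nu=O(1/t).\tag{19}$$

*Constraints.* The transverse part of $na=0$ is $a_1v+\nu\alpha+\mu\alpha=0$. Since $j_\perp=O(|y|)$, the transverse part of the momentum constraint is

$$-(k-\chi)Jw-\nu J\eta=O(Y).$$

For small $t$ we have $k-\chi\ge1/(2t)$. Hence

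$$\nu\alpha=O(Y),\qquad w=O(Y).\tag{20}$$

*Evolution.* Let TF denote the trace-free part of the transverse block. From (7) and (20),

$$\mathrm{Ric}_{\perp1}=Nw+\nu J\alpha+\mu(2v+J\alpha)+a_1Jv=O(Y),$$

$$\mathrm{Ric}^{TF}=(2\nu-N)\mu+(wv^T+vw^T)^{TF}+a_1[J,\mu]=2\nu\mu+O(Y).$$

Also $T_{\perp1}$ and $T^{TF}$ are $O(|y|)$. Equations (5)–(6) therefore give $\dot z=O(1)$ and

$$\begin{aligned}
\dot\eta&=-\eta/t+O(Y), & \dot a_1&=-a_1/t+O(Y),\\
\dot\sigma&=-\sigma/t-2\nu\mu+O(Y), & \dot\mu&=-\mu/t+2\nu\sigma+O(Y),\\
\dot D_\perp&=-D_\perp/t-\nu H_\perp+O(Y),\qquad & \dot B_\perp&=-B_\perp/t+\nu E_\perp+O(Y).
\end{aligned}\tag{21}$$

In the last line, the terms $-wH_1$ and $wE_1$ have been absorbed using (20).

*Energy.* The coefficient $\nu$ may be as large as $1/t$, so we need a quantity in which it cancels. It cancels in the derivative of $|\sigma|^2+|\mu|^2$. This combination is modelled on Ringström's characterization of the Taub solutions in the diagonal case [8].

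For the nonlinear field we use

$$\rho_\perp=\rho(z,y)-\rho(z,0).$$

Integrating (3) along rays in $y$ gives $\rho_\perp\ge c|y|^2/2$. Evenness in $y$ gives $\rho_\perp=O(|y|^2)$ and $\partial_z\rho_\perp=O(|y|^2)$. Since $\partial_y\rho_\perp=(E_\perp,H_\perp)$, the two terms $\pm\nu E_\perp\cdot H_\perp$ cancel, leaving

$$\dot\rho_\perp=-\frac{y\cdot\partial_y\rho}{t}+O(|Y|^2)\le-\frac{c'}t\rho_\perp+C|Y|^2 .$$

Consequently

$$Q=|\eta|^2+a_1^2+|\sigma|^2+|\mu|^2+\rho_\perp$$

is comparable to $|Y|^2$, is bounded, and obeys (16). So $Y=0$, and $w=0$ by (20). By analyticity this holds on all of $I$.

*Geometry.* Now $K=\mathrm{diag}(k,\chi,\chi)$, the fields point along $e_1$, and

$$[e_1,e_2]=\nu e_3,\qquad[e_3,e_1]=\nu e_2,\qquad[e_2,e_3]=Ne_1+2J\alpha,\qquad\nu\alpha=0 .$$

The subgroup generated by $e_1$ is closed. If $N\nu\ne0$, it is a circle in $SU(2)$ or the preimage of $SO(2)$ in $\widetilde{SL}(2,\mathbb R)$. Otherwise $G$ is solvable and simply connected, and the subgroup is a closed line.

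Since $\mathrm{ad}\,e_1$ acts as a rotation of the transverse plane, that plane defines a connection, and its metric descends to the quotient $S$. The surface $S$ is simply connected and homogeneous, so it is complete and of constant curvature. The curvature of the connection is a constant multiple of $\mathrm{vol}_S$. The form of $K$ now gives (1).

This proves Theorem 2. Its last statement follows because the curvature of a $C^2$ metric is bounded in a parallel frame along any compact geodesic segment. ∎

## V. Geodesic completeness of the Taub-type spaces

### A. Bianchi II and VIII

When $\epsilon\le0$ or $l=0$, we can write $\omega=dx+\vartheta$, with $x\in\mathbb R$ and $\vartheta$ an analytic one-form on all of $S$.

**Proposition 1.** *Let $\omega=dx+\vartheta$ as above. Let $f$ and $\Sigma$ be smooth on $\mathbb R$, with $\inf\Sigma>0$. Suppose that $f$ is bounded and has one or two zeros, all simple. Then each connected region $f<0$ of (13) is an open subset of a geodesically complete spacetime, which is analytic if $f$ and $\Sigma$ are.*

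*Proof.* We use Kruskal patches and their standard gluing [19], as in the vacuum case [3].

Let $r_h$ be a zero, let $2\kappa=f'(r_h)$, and let $I_h$ be the largest interval around $r_h$ containing no other zero. Define

$$W(r)=(r-r_h)\exp\int_{r_h}^r\Big(\frac{2\kappa}{f(u)}-\frac1{u-r_h}\Big)du .$$

Then $W'=2\kappa W/f>0$ on $I_h$. On $\mathcal N_h=\{(U,V):UV\in W(I_h)\}$, define $r$ by $W(r)=UV$ and put

$$g_{\mathcal N}=\Omega\,dU\,dV,\qquad\Omega=\frac{f}{\kappa^2W}\neq0,\qquad\xi=\kappa(V\partial_V-U\partial_U).\tag{22}$$

In each open quadrant, $x=(2\kappa)^{-1}\ln|V/U|$ gives $g_{\mathcal N}=dr^2/f-f\,dx^2$ and $\xi=\partial_x$.

If there are two zeros, each patch has two quadrants lying over the interval between them. Identify these in pairs through $(x,r)$. Call the resulting surface $\mathcal N$; with one zero, let $\mathcal N=\mathcal N_h$. The surface is Hausdorff, because points with different $r$ are separated by $r$, and points with equal $r$ lie in a common patch $r^{-1}(I_h)=\mathcal N_h$. The Killing field $\xi$ has a complete flow $\Phi$.

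On $M'=\mathcal N\times S$, give the tangent vector $(X,X_S)$ the squared length

$$g_{\mathcal N}\big(X+\vartheta(X_S)\xi,\ X+\vartheta(X_S)\xi\big)+\Sigma\,g_S(X_S,X_S).$$

This Lorentzian metric is regular everywhere and equals (13) in each quadrant.

Let $\gamma=(\gamma_{\mathcal N},\gamma_S)$ be a geodesic. In this proof a dot denotes the derivative with respect to its affine parameter $\tau$. The quantities $\delta=g(\dot\gamma,\dot\gamma)$ and $\mathcal E=g(\dot\gamma,\xi)$ are constant. The equation for $\gamma_S$ is

$$\nabla_\tau(\Sigma\dot\gamma_S)=\pm2l\mathcal E J\dot\gamma_S ,$$

where $J$ is rotation by a right angle on $S$. So $L=\Sigma|\dot\gamma_S|$ is also constant.

Put $q=\Phi_\psi(\gamma_{\mathcal N})$, where $\dot\psi=\vartheta(\dot\gamma_S)$. The geodesic Lagrangian becomes $\frac12g_{\mathcal N}(\dot q,\dot q)+\frac12\Sigma|\dot\gamma_S|^2$. Varying $q$ with $\gamma_S$ fixed, and using the constants, gives

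$$\nabla_{\dot q}\dot q=\frac{L^2}{2\Sigma^2}\,\mathrm{grad}\,\Sigma,\qquad\dot r^2=\mathcal E^2+f\Big(\delta-\frac{L^2}\Sigma\Big).\tag{23}$$

Thus $\dot r$ and $|\dot\gamma_S|$ are bounded.

Suppose that $\tau$ approaches a finite value $\tau_*$. Then $r$, $\gamma_S$ and $\psi$ converge, and $r$ eventually stays in a compact subinterval of some $I_h$. In the coordinates of that patch, (23) reads

$$\ddot U+\frac{\Omega_W}{\Omega}(V\dot U)\,\dot U=\frac{L^2\Sigma_W}{\Sigma^2\Omega}\,U,\tag{24}$$

together with the same equation with $U$ and $V$ exchanged. The products $V\dot U$ and $U\dot V$ are bounded, because

$$V\dot U+U\dot V=\dot W,\qquad V\dot U-U\dot V=\frac{2\mathcal E}{\kappa\Omega}.$$

So (24) is a linear equation for $U$ with bounded coefficients, and likewise for $V$. Therefore $(\gamma,\dot\gamma)$ stays in a compact subset of $TM'$, and $\gamma$ continues past $\tau_*$. ∎

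By Lemma 1, the proposition applies to every Taub-type cosmology of type II or VIII.

The forms $F$ and $P$ are combinations of $dr\wedge\omega$ and $\mathrm{vol}_S$, with coefficients analytic in $r$. They extend to $M'$ because $dr\wedge dx$ is the area form of $\mathcal N$. The constitutive relations persist, since fields along the axis are invariant under boosts along it. The field equations then hold on $M'$ by analyticity.

### B. Bianchi IX

It is known that the Kruskal extension of Taub–NUT space is incompatible with the topology $S^3$ [20]. The next statement excludes every complete extension.

**Proposition 2.** *No Bianchi IX cosmology has a timelike geodesically complete $C^2$ extension.*

*Proof.* Suppose that $M'$ is such an extension. The cosmology is not flat, because $S^3$ admits no spacelike immersion in Minkowski space. So it has a finite end $t=0$, where the curvature is bounded.

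By Sec. IV it is of Taub type, with $k=1/t+O(1)$ and $\chi=O(1)$. Hence $\lambda/t$ has a positive limit, and $t=0$ corresponds to a simple zero $r_h$ of $f$.

One fibre sweeps out a cylinder $\mathcal C\subset M$. It is totally geodesic, since geodesics with $L=0$ stay over one point of $S$. Its metric is $dr^2/f-f\,dx^2$, where $x$ has some period $x_0>0$. Near $t=0$, its universal cover is part of a quadrant of $\mathcal N_h$. Every line $x=\mathrm{const}$ reaches the origin of $\mathcal N_h$ as $t\to0$.

Fix $o=(t_1,0)$ and $u=-t_1\partial_t\in T_o\mathcal C$. For small $t_1$, the geodesic segment defined by $u$ has no conjugate points in $\mathcal N_h$ or in $M'$, because the curvature along it is bounded. Both exponential maps at $o$ are thus $C^1$ local diffeomorphisms near $u$.

As $t\to0$, the distinct points $(t,0)$ and $(t,x_0)$ of $\mathcal N_h$ both tend to the origin. They are therefore the images of two distinct timelike vectors that tend to $u$. The corresponding segments stay in the quadrant, because $U$ and $V$ are monotone along timelike curves. They project to geodesics of $M$ with the same endpoint. This contradicts the injectivity near $u$ of the exponential map of $M'$. ∎

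If $x$ is made non-periodic over $S^2$, a Misner string appears. Geodesics can be continued through the string [21], but the result is not a regular extension of a Bianchi IX cosmology.

### C. Kantowski–Sachs, Bianchi I and Bianchi III

Let $l=0$. If $\Sigma$ is constant, (12) gives $\rho=\epsilon/\Sigma$ and $\ddot\lambda=-p\lambda$, with $p$ constant. For $\epsilon=0$ the spacetime is flat, and $\epsilon=-1$ is impossible. For $\epsilon=1$ we have $p>0$ and, after a shift of $t$, $\lambda\propto\cos(\sqrt p\,t)$. This is a region of the complete Bertotti–Robinson solution $AdS_2\times S^2$.

Otherwise $\Sigma=r^2$, and we may take $r>0$. By (14)–(15), $r^2D$ and $r^2B$ are constant, and

$$(rf)'=\epsilon-r^2\rho .\tag{25}$$

If the field is nonzero, then $G_{\mu\nu}G^{\mu\nu}=2\rho^2+2p^2$ diverges as $r\to0$, by (i). If it vanishes, then $f=\epsilon-2m_0/r$, and the Kretschmann scalar is $48m_0^2/r^6$. So, unless the spacetime is flat, some curvature invariant is an analytic function on $0<r<\infty$ that diverges at $r=0$.

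Now $r$ is an affine parameter on radial null geodesics. In a complete analytic extension, this invariant would be analytic along such a geodesic for all real $r$. This contradicts the identity theorem, so these cosmologies are not singularity-free.

*Remark.* This is the only exclusion that uses analyticity of the extension, and some such restriction is needed. By (14) and (25), $rf$ is convex and $f$ is bounded at infinity. The cosmological region is therefore an interval whose positive finite endpoints are simple zeros of $f$.

If this interval stays away from $r=0$, we may alter $f$ and $\Sigma$ beyond the horizons and apply Proposition 1. We obtain a smooth complete extension, which in general violates the field equations. If the interval reaches $r=0$ and the spacetime is not flat, the divergence above excludes any causally complete $C^2$ extension.

### D. Proof of Theorem 1

A singularity-free cosmology that is not flat is of Taub type, by Theorem 2. Proposition 2 and Sec. V.C leave only cases (b) and (c). Conversely, Secs. V.A and V.C give the required extensions in those cases.

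It remains to extend a flat cosmology. Being simply connected, it admits a local isometry into Minkowski space. On each slice, the projection to $\mathbb R^3$ does not decrease lengths. Since the slice is complete, this projection is a covering, hence a diffeomorphism.

The slices are thus entire graphs $x^0=u(t,\vec x)$. Because the map is a local diffeomorphism, $\partial_tu\ne0$. So the map is injective, and Minkowski space is the required extension. ∎

## VI. The Born–Infeld family and its linear limit

For Born–Infeld fields along the axis we have $DH=BE$. By (14), $\Sigma^2(D^2+B^2)$ is then a constant $2q_0^2$. Equations (4) and (15) become

$$\rho=\sqrt{b^4+\frac{2b^2q_0^2}{\Sigma^2}}-b^2,\qquad\Delta''=2\epsilon-\frac{2\Sigma\rho^2}{\rho+b^2},\qquad\Delta(0)=l^2\big(l^2\rho(0)-\epsilon\big).$$

For $\epsilon\le0$, $l\neq0$ and $q_0\neq0$, the function $\Delta$ is strictly concave and hence negative somewhere. Every such choice, with any value of $\Delta'(0)$, gives a singularity-free cosmology.

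As $b\to\infty$ we recover the Maxwell family

$$\Delta=\epsilon(r^2-l^2)-2m_0r+q_0^2 .$$

Theorem 1 gives the same list in this limit. The nonlinearity neither adds nor removes a singularity-free type.

The line element of [2] is (13) with $\Sigma=\phi^{-2}$, $f=-s\phi^{-2}$ and $dr=\phi^{-2}dt$, in the notation of that paper. The zeros of $\phi$, at which completeness was tested there, lie at $r=\pm\infty$, an infinite affine distance away. Completeness is decided instead at the zeros of $f$ and, when $l=0$, at $r=0$. This is why our conclusions differ for type II, for type IX, for $l=0$ and in the Maxwell limit.

## VII. Conclusions

The only non-flat singularity-free homogeneous universes of Born–Infeld or Maxwell theory are the Bertotti–Robinson universe and the Taub-type universes of types II and VIII. In types II and VIII, the twist $l\ne0$ keeps $\Sigma$ away from zero, and the non-compact fibres allow both branches of each horizon to be attached. No violation of the energy conditions is involved.

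Every non-flat Bianchi universe that is not of Taub type has unbounded curvature along its normal geodesics. This includes all solutions of class B and all non-diagonal solutions outside the Taub family, and it is proved without resolving any oscillatory approach to the singularity.

Two questions remain open here. Theorem 2 does not assert that a scalar invariant diverges, and it does not exclude incomplete extensions across a Cauchy horizon, as in whimper models [4, 5]. We have also not decided whether the solutions with $l=0$ and horizons admit complete non-analytic extensions that satisfy the field equations.

## References

1. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge, 1973).
2. R. García-Salcedo and N. Bretón, *Singularity-free Bianchi spaces with nonlinear electrodynamics*, arXiv:gr-qc/0410142.
3. S. T. C. Siklos, Phys. Lett. A **59**, 173 (1976).
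4. G. F. R. Ellis and A. R. King, Commun. Math. Phys. **38**, 119 (1974).
5. S. T. C. Siklos, Commun. Math. Phys. **58**, 255 (1978); Gen. Rel. Grav. **13**, 433 (1981).
6. P. T. Chruściel and A. D. Rendall, arXiv:gr-qc/9410040.
7. A. D. Rendall, arXiv:gr-qc/9409009.
8. H. Ringström, Class. Quantum Grav. **17**, 713 (2000); Ann. Henri Poincaré **2**, 405 (2001).
9. K. Radermacher, arXiv:1612.06278.
10. B. E. Gunara, arXiv:2609.11979.
11. J.-P. Luminet, arXiv:2609.25112.
12. D. N. Vollick, arXiv:hep-th/0102187.
13. S. Liebscher, A. D. Rendall and S. B. Tchapnda, arXiv:1207.2655.
14. D. R. Brill, Phys. Rev. **133**, B845 (1964); A. García, H. Salazar and J. F. Plebański, Nuovo Cimento B **84**, 65 (1984); N. Bretón and C. E. Ramírez-Codiz, arXiv:1408.4376; D. Kubizňák, T. Tahamtan and O. Svítek, arXiv:2203.01919, Appendix B.
15. I. Białynicki-Birula, in *Quantum Theory of Particles and Fields*, edited by B. Jancewicz and J. Lukierski (World Scientific, 1983), p. 31.
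16. J. G. Russo and P. K. Townsend, arXiv:2404.09994.
17. G. F. R. Ellis and M. A. H. MacCallum, Commun. Math. Phys. **12**, 108 (1969).
18. J. M. M. Senovilla, Class. Quantum Grav. **17**, 2799 (2000).
19. M. Walker, J. Math. Phys. **11**, 2280 (1970).
20. J. G. Miller, M. D. Kruskal and B. B. Godfrey, Phys. Rev. D **4**, 2945 (1971).
21. G. Clément, D. Gal'tsov and M. Guenouche, Phys. Lett. B **750**, 591 (2015).
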